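\documentclass[12pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newenvironment{proof}
{\par\noindent {\em Proof.}}{\hfill $\Box$\par\medskip}
\newenvironment{named}[1]
{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbb H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Mean Curvature Flow of Area Preserving Diffeomorphisms
without Blow-up Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.-T. Wang proved that the graph of an area preserving diffeomorphism
between closed surfaces of equal constant curvature flows by mean
curvature for all time and tends to a minimal Lagrangian graph. This
article gives a short elementary proof. An integration by parts shows
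that the fourth power of the mean curvature is integrable over
space-time. The maximum principle shows that the mean curvature
controls the whole second fundamental form. Together they give a
curvature bound independent of time, by one argument for spherical,
flat and hyperbolic surfaces. Neither Gaussian densities nor blow-up
limits are used.
\end{abstract}

\section{Introduction}

A closed submanifold moving by mean curvature stays smooth as long as
its second fundamental form is bounded. For graphs of codimension one
such a bound comes from the maximum principle. In higher codimension it
is usually obtained indirectly, by rescaling at a supposed singularity
and applying a regularity theorem.

Wang \cite{w1} took the indirect route in the following setting. Let
$M$ be a compact Riemannian four-manifold covered by $S^2\times S^2$,
$\R^2\times\R^2$ or $\h^2\times\h^2$, where both factors have curvature
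$c=1$, $0$ or $-1$ respectively. The area forms of the factors are
assumed to descend to forms $\omega_1,\omega_2$ on $M$. Then $M$ is
K\"ahler-Einstein for each of $\omega'=\omega_1-\omega_2$ and
$\omega''=\omega_1+\omega_2$. This article gives a direct proof of the
three theorems of \cite{w1}, whose names we keep.

\begin{named}{Theorem A}
Let $F_0:\Sigma\to M$ be an immersion of a closed connected surface
such that $F_0^*\omega'=0$ and $F_0^*\omega''$ vanishes nowhere. Then
its mean curvature flow $F_t$ is smooth for all $t\geq0$, and the second
fundamental form is bounded independently of $t$.
\end{named}

The main example is the graph in $M=\Sigma_1\times\Sigma_2$ of a
diffeomorphism $f:\Sigma_1\to\Sigma_2$ that is area preserving, which
means $f^*\omega_2=\omega_1$.

\begin{named}{Theorem B}
As $t\to\infty$, the flow in Theorem A converges exponentially in each
$C^m$ norm to a minimal immersion $F_\infty$ that is Lagrangian for
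$\omega'$ and symplectic for $\omega''$. It is totally geodesic if
$c\geq0$. If $F_0$ is the graph of an area preserving diffeomorphism
$f$, then $F_t(\Sigma)$ is the graph of an area preserving
diffeomorphism $f_t$ for $0\leq t\leq\infty$, and $f_t\to f_\infty$
smoothly.
\end{named}

In the homotopy class of the identity the limit can be identified.

\begin{named}{Theorem C}
If moreover $\Sigma_1=\Sigma_2$ and $f$ is homotopic to the identity,
then $f_\infty$ is an isometry, so its graph is totally geodesic. It is
a rotation if $c=1$, a translation if $c=0$, and the identity if $c=-1$.
\end{named}

Theorem C is restated in \cite[\S4]{w1} with the identity as the limit.
That form can hold only for $c=-1$, since the graph of any isometry is
stationary.

In \cite{w1}, long time existence is proved with Huisken's monotonicity
formula, a blow-up limit and White's regularity theorem \cite{wh}. For
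$c\leq0$, Theorem B is obtained there along a sequence of times.
Smoczyk \cite{sm2} independently proved existence and smooth convergence
for $c\leq0$ under an additional angle condition. Wang \cite{w2} then
proved smooth convergence for all area preserving graphs; see also the
account in \cite{w3}. That proof keeps the existence argument of
\cite{w1}. It bounds the curvature at infinite time separately for each
sign of $c$, using further blow-ups, an $\epsilon$-regularity theorem
and Ni's Bernstein theorem \cite{ni}, and it concludes by Simon's
convergence theorem \cite{si}. Recently P.-H. Lee \cite{lee} coupled the
flow to the Ricci flow and proved exponential convergence by energy
estimates, again using White's theorem for existence. T.-K. Lee and Wang
\cite{lw} study a related class of Lagrangians in $\mathbb C^n$, and in
even dimensions they too obtain existence by blow-up.

Thus the contribution here is the proof. Let $[0,T)$ be the maximal
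interval of existence, finite or not, and let $A$ and $H$ be the second
fundamental form and the mean curvature vector. We show that
\begin{equation}\label{two}
\int_0^T\!\!\int_{\Sigma_t}|H|^4<\infty
\qquad\text{and}\qquad
\max_{\Sigma\times[0,t]}|A|\leq
C\Big(1+\max_{\Sigma\times[0,t]}|H|\Big).
\end{equation}
The integral is scale invariant. By the second estimate, each large new
maximum of $|H|$ contributes a definite amount to it. Hence the
curvature is bounded on $[0,T)$, which settles finite and infinite time
together. None of the tools named in the previous paragraph is needed.

The closest antecedent of the first estimate is Wang's monotonicity of
$e^{-ct}\int|H|^2/\eta$, where $\eta=*\omega''$ \cite[Lemma 3.1]{w2}.
We follow his computation but subtract a small term from the
denominator, and this produces the integral of $|H|^4$. Shifting a
denominator in this way, and dividing $|A|$ by a function of the tangent
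plane as we do for the second estimate, are devices familiar from Ecker
and Huisken \cite{eh}. Scale invariant integrals serve as extension
criteria, under other hypotheses, in \cite{ls,xyz}. We have not found
the estimates (\ref{two}) for this flow in the literature.

\section{Long time existence}

Write $\Sigma_t$ for $\Sigma$ with the metric $g_t$ induced by $F_t$,
and put $L=\partial_t-\Delta$. We use $\nabla$ for the induced
connections on the tangent and normal bundles, and $R$ for the curvature
tensor of $M$, which is parallel. Constants $C$ depend only on $M$ and
$F_0$.

We quote four general facts about the flow $\partial_tF=H$ of a closed
submanifold of $M$. See \cite[\S\S3--4]{sm3}, together with \cite{cy}
for (F2) and \cite{sm1} for (F3).

\begin{itemize}
\item[(F1)] There is a unique smooth solution on a maximal interval
$[0,T)$. If $|A|$ is bounded on $[0,T)$, then $T=\infty$.

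\item[(F2)] If $\Lambda\geq1$, $t\geq\Lambda^{-2}$ and $|A|\leq\Lambda$
on $\Sigma\times[0,t]$, then $|\nabla^mA|\leq C_m\Lambda^{m+1}$ at time
$t$. These are the usual derivative estimates, applied after multiplying
the metric of $M$ by $\Lambda^2$.

\item[(F3)] In a K\"ahler-Einstein manifold the flow preserves the
Lagrangian condition.

\item[(F4)] We have $\partial_tg=-2\la H,A\ra$ and
$\partial_td\mu=-|H|^2d\mu$. In orthonormal frames, with $A^\alpha$ the
shape operators,
\begin{align*}
\nabla_tH&=\Delta H+\sum_{i,j}\la H,A_{ij}\ra A_{ij}
+\sum_i(R(H,e_i)e_i)^\perp,\\
L|A|^2&\leq-2|\nabla A|^2+2\sum_{\alpha,\beta}
\big(\la A^\alpha,A^\beta\ra^2+|[A^\alpha,A^\beta]|^2\big)+C|A|^2.
\end{align*}
\end{itemize}

Orient $\Sigma$ by $F_0^*\omega''$ and set
\[
\eta=*F_t^*\omega'',\qquad Q=2|A|^2-|H|^2 .
\]
Then $|\eta|\leq1$. The next lemma collects the local formulas we need.
The evolution formulas in it are known \cite{w1,sm2}, and the constant
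$\frac32$ comes from the classical computation in \cite{cdk}. We include
the derivations.

\begin{lem}
Along the flow, and where $A\neq0$ in the case of (\ref{A}),
\begin{gather}
|H|^2\leq2Q,\qquad
|\nabla\eta|^2\geq(1-\eta^2)|A|^2-2|A||H|,\label{alg}\\
L\eta=\eta\,[\,Q+c(1-\eta^2)\,],\label{eta}\\
L|H|^2\leq-2|\nabla H|^2+[\,Q+|H|^2+c(2-\eta^2)\,]\,|H|^2,\label{H}\\
L|A|\leq\tfrac32|A|^3+C|A|.\label{A}
\end{gather}
\end{lem}

\begin{proof}
Let $J',J''$ be the commuting complex structures with
$\omega'=\la J'\cdot,\cdot\ra$ and $\omega''=\la J''\cdot,\cdot\ra$.
The curvature of the product metric is
\[
R(X,Y)=-\tfrac c2\,[\,\omega'(X,Y)J'+\omega''(X,Y)J''\,].
\]
By (F3), $J'$ maps tangent planes to normal planes, and
$h_{ijk}=\la A_{ij},J'e_k\ra$ is fully symmetric. The endomorphism
$J'J''$ is symmetric, trace free and commutes with $J'$. So the
$2\times2$ matrix $\la J''e_i,J'e_j\ra$ is symmetric and trace free. In
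an oriented orthonormal basis that diagonalizes it, the vectors
$n_i=(J''e_i)^\perp$ are
\[
n_1=sJ'e_1,\qquad n_2=-sJ'e_2,\qquad s^2=1-\eta^2 .
\]
Since $\omega''$ is parallel,
\begin{equation}\label{grad}
\nabla_k\eta=\omega''(A_{k1},e_2)+\omega''(e_1,A_{k2})=2s\,h_{12k}.
\end{equation}
Put $U=(h_{111}-h_{122},\,h_{222}-h_{112})$ and
$V=2(h_{122},\,h_{112})$. In the basis $J'e_1,J'e_2$ we have $H=U+V$, and
\[
Q=|U|^2+|V|^2,\qquad |A|^2=|V|^2+U\cdot H,\qquad
|\nabla\eta|^2=s^2|V|^2 .
\]
As $|U|^2\leq Q\leq2|A|^2$, this proves (\ref{alg}).

Differentiating $\eta$ in time and the first equality of (\ref{grad}) in
space gives
\begin{align*}
\partial_t\eta&=\omega''(\nabla_1H,e_2)+\omega''(e_1,\nabla_2H),\\
\Delta\eta&=\sum_k\big[\omega''(\nabla_kA_{k1},e_2)
+\omega''(e_1,\nabla_kA_{k2})+2\omega''(A_{k1},A_{k2})\big]-|A|^2\eta .
\end{align*}
Because $R(e_1,e_2)=-\frac c2\eta J''$, the Codazzi equations read
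\[
\sum_k\nabla_kA_{k1}=\nabla_1H+\tfrac c2\eta\,n_2,\qquad
\sum_k\nabla_kA_{k2}=\nabla_2H-\tfrac c2\eta\,n_1 .
\]
Because $\omega''(J'e_1,J'e_2)=\eta$, we also have
\[
2\sum_k\omega''(A_{k1},A_{k2})
=2\eta\sum_k(h_{k11}h_{k22}-h_{k12}^2)=\eta(|H|^2-|A|^2).
\]
Substitution yields (\ref{eta}).

Inequality (\ref{H}) follows from (F4), the Cauchy-Schwarz inequality
$2\sum\la H,A_{ij}\ra^2\leq2|A|^2|H|^2$, and
\[
2\sum_i\la R(H,e_i)e_i,H\ra
=c\sum_i\big(\la J'e_i,H\ra^2+\la n_i,H\ra^2\big)=c(2-\eta^2)|H|^2 .
\]

For (\ref{A}), rotate the normal frame so that $\la A^3,A^4\ra=0$, and
put $p=|A^3|^2$, $q=|A^4|^2$. Diagonalizing $A^3$ shows that
$|[A^3,A^4]|^2\leq2pq$. The quartic term in (F4) is therefore at most
$2p^2+2q^2+8pq\leq3|A|^4$. Now use $|\nabla|A||\leq|\nabla A|$.
\end{proof}

Set $b=\min\{c,0\}$ and $2\epsilon=\min_{\Sigma_0}\eta>0$. By
(\ref{eta}) and the maximum principle $\eta$ stays positive. Hence
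$L\eta\geq b\eta$, and
\begin{equation}\label{low}
\eta\geq2\epsilon e^{bt}.
\end{equation}
We now prove the two estimates in (\ref{two}).

\begin{pro}\label{integral}
$\int_0^T\int_{\Sigma_t}|H|^4<\infty$. If $c=-1$, then also
$\int_{\Sigma_t}|H|^2\leq Ce^{-t}$.
\end{pro}

\begin{proof}
Let $w=e^{bt}\eta-\epsilon e^{2bt}$. By (\ref{low}),
$\epsilon e^{2bt}\leq w\leq e^{bt}$. Using (\ref{eta}), $c\geq b$ and
$b\leq0$, we get
\begin{align*}
Lw&\geq(w+\epsilon e^{2bt})[\,Q+b(2-\eta^2)\,]-2b\epsilon e^{2bt}\\
&=w\,[\,Q+b(2-\eta^2)\,]+\epsilon e^{2bt}(Q-b\eta^2)\\
&\geq w\,[\,Q+b(2-\eta^2)\,]+\epsilon w^2Q .
\end{align*}
Together with (\ref{H}) this gives
\begin{align*}
L\frac{|H|^2}{w}
&=\frac{L|H|^2+2|\nabla H|^2}{w}-\frac{|H|^2}{w^2}Lw
-2w\Big|\nabla\frac Hw\Big|^2\\
&\leq[\,|H|^2+2(c-b)\,]\frac{|H|^2}{w}-\epsilon Q|H|^2 .
\end{align*}
Integrate over $\Sigma_t$. The term $|H|^4/w$ cancels against the
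variation of $d\mu$, and $Q\geq\frac12|H|^2$. So
$E(t)=\int_{\Sigma_t}|H|^2/w$ satisfies
\begin{equation}\label{E}
\frac{dE}{dt}+\frac\epsilon2\int_{\Sigma_t}|H|^4\leq2(c-b)E .
\end{equation}
If $c\leq0$, the right side is zero. If $c=1$, it is integrable over
$[0,T)$, because then
$\epsilon E\leq\int_{\Sigma_t}|H|^2=-\frac d{dt}{\rm area}(\Sigma_t)$.
Integrating (\ref{E}) proves the first claim. For $c=-1$ we have
$\int_{\Sigma_t}|H|^2\leq e^{-t}E(t)\leq e^{-t}E(0)$.
\end{proof}

The second estimate holds because the coefficient $2$ of $|A|^2$ in
(\ref{eta}) exceeds the coefficient $\frac32$ in (\ref{A}). On a finite
time interval it would be enough to consider $|A|/\eta$. Since
(\ref{low}) deteriorates with time when $c=-1$, we use a weight that
stays positive at $\eta=0$.

\begin{pro}\label{pointwise}
There is a constant $C_0\geq1$ such that for all $t<T$,
\[
\max_{\Sigma\times[0,t]}|A|\leq
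C_0\Big(1+\max_{\Sigma\times[0,t]}|H|\Big).
\]
\end{pro}

\begin{proof}
Let $\phi=1+9\eta-\eta^2$, so that $1\leq\phi\leq9$. By (\ref{alg}),
(\ref{eta}) and $|H|\leq\sqrt2|A|$,
\[
L\phi=(9-2\eta)L\eta+2|\nabla\eta|^2
\geq(2+18\eta-6\eta^2)|A|^2-C|A||H|-C .
\]
The coefficient of $|A|^2$ equals
$\frac32\phi+\frac12+\frac92\eta(1-\eta)$, so
\begin{equation}\label{phi}
L\phi\geq(\tfrac32\phi+\tfrac12)|A|^2-C|A||H|-C .
\end{equation}
Consider a point where $|A|/\phi$ attains its maximum over
$\Sigma\times[0,t]$. If it lies at time zero, or if $A=0$ there, the
claim is clear. Otherwise $\nabla(|A|/\phi)=0$ and $L(|A|/\phi)\geq0$ at
this point, and (\ref{A}) gives
\[
L\phi\leq\phi\,\frac{L|A|}{|A|}\leq\tfrac32\phi|A|^2+C .
\]
Comparison with (\ref{phi}) shows that $|A|^2\leq C|A||H|+C$. Thus
$|A|\leq C(1+|H|)$ at the maximum point, and the claim follows from
$1\leq\phi\leq9$.
\end{proof}

The two propositions are linked by a routine interpolation.

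\begin{lem}\label{interp}
Suppose $\Lambda\geq1$, $2\Lambda^{-2}\leq t<T$ and $|A|\leq\Lambda$ on
$\Sigma\times[0,t]$. Then
\[
\Big(\Lambda^{-1}\max_{\Sigma_t}|H|\Big)^8\leq
C\int_{t-\Lambda^{-2}}^t\int_{\Sigma_\tau}|H|^4\,d\mu\,d\tau .
\]
\end{lem}

\begin{proof}
By (F2) and (F4), $|\nabla H|\leq C\Lambda^2$ and
$|\nabla_tH|\leq C\Lambda^3$ during $[t-\Lambda^{-2},t]$. Suppose
$|H|(x,t)=\delta\Lambda$, where $0<\delta\leq\sqrt2$. Let $B$ be the
$g_t$-ball about $x$ of radius $r=\delta/(C_1\Lambda)$. If the constant
$C_1\geq2$ is large enough, then $|H|\geq\delta\Lambda/2$ on
$B\times[t-r^2,t]$.

The ball $B$ has area at least $r^2/C$ at time $t$. Indeed, as
$|A|\leq\Lambda$, a neighborhood of $x$ is, in normal coordinates of
$M$, a graph of slope at most one over a tangent disc of radius
$1/(C\Lambda)$. At earlier times the area of $B$ is no smaller, since
$d\mu$ decreases. The integral is therefore at least
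$(\delta\Lambda/2)^4r^4/C=\delta^8/(16C_1^4C)$.
\end{proof}

\begin{named}{Theorem A}
$T=\infty$, and $|A|$ is bounded on $\Sigma\times[0,\infty)$.
\end{named}

\begin{proof}
Suppose $|H|$ is unbounded on $[0,T)$. For large $k$ let $t_k$ be the
first time at which $\max|H|=k$. Then $t_k\to T$. By Proposition
\ref{pointwise}, $|A|\leq\Lambda_k=C_0(1+k)$ up to time $t_k$. For large
$k$, Lemma \ref{interp} gives
\[
C\int_{t_k-\Lambda_k^{-2}}^{T}\int_{\Sigma_\tau}|H|^4\,d\mu\,d\tau
\geq(2C_0)^{-8}.
\]
Since $t_k-\Lambda_k^{-2}\to T$, the left side tends to zero by
Proposition \ref{integral}, a contradiction. So $|H|$ is bounded on
$[0,T)$. By Proposition \ref{pointwise} so is $|A|$, and $T=\infty$ by
(F1).
\end{proof}

\section{Convergence at infinity and the sphere case}

Let $a(t)$ be the area of $\Sigma_t$ and $a_\infty$ its limit. For every
$c$, convergence reduces to the estimate
\begin{equation}\label{decay}
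a(t)-a_\infty=\int_t^\infty\!\!\int_{\Sigma_\tau}|H|^2\,d\mu\,d\tau
\leq Ce^{-\gamma t}\qquad\text{for some }\gamma>0 .
\end{equation}
This kind of reduction is standard; compare \cite{li}.

\begin{pro}\label{conv}
If (\ref{decay}) holds, then $F_t$ converges exponentially in each $C^m$
norm to a minimal Lagrangian immersion $F_\infty$ with $\eta>0$. The
limit has $A=0$ if $c\geq0$, and $\eta=1$ if $c=1$.
\end{pro}

\begin{proof}
By Theorem A we have $|H|^4\leq C|H|^2$, and Lemma \ref{interp} applies
with a fixed $\Lambda$. Hence $\max_{\Sigma_t}|H|\leq Ce^{-\gamma t/8}$.
Every $\nabla^mA$ is bounded by (F2). Taylor's formula along geodesics
gives
\[
\max|\nabla S|^2\leq C\max|S|\,\max|\nabla^2S|
\]
for any normal-valued tensor $S$ on $\Sigma_t$. By induction each
$\nabla^mH$ decays exponentially. So $\partial_tF=H$ and
$\partial_tg=-2\la H,A\ra$ decay exponentially with all their covariant
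derivatives. Integrating in time, we find that $g_t$ converges to a
Riemannian metric and $F_t$ to a minimal Lagrangian immersion,
exponentially in each $C^m$ norm.

On the limit $\eta\geq0$, and
$\int\eta\,d\mu=\int_\Sigma F_0^*\omega''>0$ by Stokes' theorem.
Equation (\ref{eta}) becomes
\[
\Delta\eta+[\,2|A|^2+c(1-\eta^2)\,]\,\eta=0 .
\]
The strong maximum principle gives $\eta>0$. Integrating the equation
over $\Sigma$ gives the assertions for $c\geq0$.
\end{proof}

For spheres the decay comes from the equation of $\eta$; compare
\cite{hl}.

\begin{thm}\label{sphere}
If $c=1$, then (\ref{decay}) holds, and the flow converges smoothly to a
totally geodesic Lagrangian immersion with $\eta=1$.
\end{thm}

\begin{proof}
By (\ref{eta}) and (\ref{low}), $L(1-\eta)\leq-2\epsilon(1-\eta)$, so
$1-\eta\leq e^{-2\epsilon t}$. The number $\int_{\Sigma_t}\eta$ does not
depend on $t$, and so it is at most $a_\infty$. Therefore
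\[
a(t)-a_\infty\leq\int_{\Sigma_t}(1-\eta)\leq a(0)e^{-2\epsilon t},
\]
and Proposition \ref{conv} applies.
\end{proof}

\section{The case of positive genus}

\begin{pro}\label{genus}
Estimate (\ref{decay}) holds if $c\leq0$.
\end{pro}

\begin{proof}
For $c=-1$ this follows from Proposition \ref{integral}.

Let $c=0$. We first check that $\Sigma_t$ is uniformly bi-Lipschitz to
a fixed flat torus. Lift the flow to maps
$\widetilde\Sigma\to\R^2\times\R^2$ of the universal covers. They are
equivariant for a fixed action of $\pi_1(\Sigma)$ by orientation
preserving isometries of each factor. Each of the two components is
$1$-Lipschitz with Jacobian $\eta/2\geq\epsilon$, so its singular values
lie in $[\epsilon,1]$. By completeness it is a covering of $\R^2$, hence
a diffeomorphism. Thus $\pi_1(\Sigma)$ acts on each factor freely,
properly and cocompactly, that is, by a lattice of translations. The
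first component descends to the required map onto a torus.

It follows that the Poincar\'e inequality holds on $\Sigma_t$ with a
constant independent of $t$. It also follows that the unit vector
$\xi=e_1\wedge e_2\in\bigwedge^2\R^4$ is well defined on $\Sigma_t$. Its
integral $\Xi$ is independent of $t$ by Stokes' theorem, so
$|\Xi|\leq a_\infty$. Moreover $|d\xi|^2=|A|^2$, and
$\int|A|^2=\int|H|^2$ by the Gauss equation and the Gauss-Bonnet
theorem. Hence
\[
a-a_\infty\leq a-\frac{|\Xi|^2}{a}
=\int_{\Sigma_t}\Big|\xi-\frac\Xi a\Big|^2
\leq C\int_{\Sigma_t}|A|^2=-C\frac{da}{dt},
\]
which implies (\ref{decay}).
\end{proof}

\noindent{\em Proof of Theorem B.}
By Theorem \ref{sphere} and Proposition \ref{genus}, Proposition
\ref{conv} applies for every $c$. Only the statement about graphs
remains. Let $p_i:M\to\Sigma_i$ be the projections. For
$0\leq t\leq\infty$ the map $p_i\circ F_t$ has Jacobian $\eta/2>0$, so
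it is a covering. It is homotopic to the diffeomorphism $p_i\circ F_0$,
so it has one sheet. Thus $F_t(\Sigma)$ is the graph of the
diffeomorphism
\[
f_t=(p_2\circ F_t)\circ(p_1\circ F_t)^{-1},
\]
which preserves area because $F_t^*\omega'=0$. The formula also shows
that $f_t\to f_\infty$ smoothly.\hfill$\Box$

\medskip

For Theorem C we need a special case of Hartman's uniqueness theorem for
harmonic maps \cite{ha}. It has a short direct proof.

\begin{lem}\label{id}
Let $f$ be a diffeomorphism of a closed hyperbolic surface that is
homotopic to the identity and has minimal graph. Then $f$ is the
identity.
\end{lem}

\begin{proof}
Lift $f$ to a map of $\h^2$ that commutes with the deck transformations,
and regard $\h^2$ as the hyperboloid in Minkowski space. The two
projections $x,y$ from the lifted graph to $\h^2$ are harmonic, so
$\Delta x=|dx|^2x$ and $\Delta y=|dy|^2y$. The function
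$u=-\la x,y\ra=\cosh d(x,y)$ descends to the compact graph.

At a point where $u>1$, let $\alpha_1,\alpha_2$ be the components of
$dx$ along and across the geodesic from $x$ to $y$. Let
$\beta_1,\beta_2$ be those of $dy$ in the parallel frame. Then
$\la dx,dy\ra=u\la\alpha_1,\beta_1\ra+\la\alpha_2,\beta_2\ra$, and
\begin{align*}
\Delta u&=u(|dx|^2+|dy|^2)-2\la dx,dy\ra\\
&=u|\alpha_1-\beta_1|^2+|\alpha_2-\beta_2|^2
+(u-1)(|\alpha_2|^2+|\beta_2|^2).
\end{align*}
This is positive because $dx$ is invertible. Such a point cannot be a
maximum of $u$. Hence $u\equiv1$ and $x=y$.
\end{proof}

\noindent{\em Proof of Theorem C.}
By Theorem B, $f_\infty$ is an area preserving diffeomorphism homotopic
to the identity, and its graph is minimal. If its singular values are
$\lambda$ and $\lambda^{-1}$, then $\eta=2/(\lambda+\lambda^{-1})$. For
$c=1$ we have $\eta=1$, so $f_\infty$ is an orientation preserving
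isometry of $S^2$. For $c=0$ the graph is totally geodesic, so
$f_\infty$ is affine. It acts trivially on the fundamental group and is
therefore a translation. For $c=-1$ apply Lemma \ref{id}.\hfill$\Box$

\medskip

In particular, the family $f_t$ joins every area preserving
diffeomorphism, through such diffeomorphisms, to one with minimal graph,
and to an isometry when it is homotopic to the identity. These are
Corollary 4.1 and Corollary C of \cite{w1}.

\end{document}
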